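\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sr}{\tilde{r}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\inprod}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Every oblivious subspace embedding approximates\\ matrix products in terms of stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Nelson and Woodruff proved that an oblivious subspace embedding (OSE) for dimension $2k$ gives spectral norm approximate matrix multiplication (AMM) for matrices of stable rank $k$, provided that its distortion obeys a moment bound. We remove this hypothesis. If $\Pi$ is drawn from an arbitrary $(\eps,\delta,2k)$-OSE and $A,B$ have stable rank at most $k$, then $\|(\Pi A)^T(\Pi B)-A^TB\|\le\eps\|A\|\|B\|$ except with probability $O(\delta)$. The error $\eps$ and the dimension $2k$ are exactly those needed for matrices of rank $k$, and for $k\ge2$ neither can be lowered.

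We also show that the loss in $\delta$ is unavoidable: the statement that every $(\eps,\delta,2k)$-OSE gives AMM with the same $\delta$ is false. We determine this loss over the whole range of parameters. For stable rank $\rho\le k$, the optimal factor multiplying $\delta$ is $1+\Theta(1)e^{-\Theta(\psi)}$, where $\psi=k\ln(k/\rho)-k+\rho$.

The reduction from stable rank to rank extends to all Schatten norms of order at least $2$, and it is lossless for moments of order at least $2$. It follows that the Johnson--Lindenstrauss property alone gives Frobenius norm AMM, and that every OSE gives regularized spectral approximations and projection-cost preserving sketches.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many randomized algorithms in linear algebra replace a tall matrix $A$ by a short sketch $\Pi A$, where $\Pi\in\R^{m\times n}$ is random. Their analyses mostly rest on two properties of $\Pi$. One is that it preserves lengths on a fixed low-dimensional subspace. The other is approximate matrix multiplication (AMM), meaning that $(\Pi A)^T(\Pi B)$ is close to $A^TB$ for fixed $A,B$ of possibly large rank. In this paper we show that the first property implies the second, with no further assumption on $\Pi$.

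Randomized AMM goes back to \cite{DKM06}, where rows are sampled and the error is measured in Frobenius norm. Sarl\'os \cite{Sar06} obtained the same kind of guarantee from Johnson--Lindenstrauss (JL) maps, at the price of a union bound over pairs of columns. Kane and Nelson \cite[Theorem 6.2]{KN14} avoided the union bound by assuming a moment version of the JL property. For spectral error the goal is
\begin{equation}\label{eq:op}
\|(\Pi A)^T(\Pi B)-A^TB\|\le\eps\|A\|\|B\|,
\end{equation}
and the relevant notion, also from \cite{Sar06}, is the following.

\begin{definition}
A distribution $\D$ over $\R^{m\times n}$ is an \emph{$(\eps,\delta,d)$-oblivious subspace embedding (OSE)} if every matrix $U$ with $n$ rows and at most $d$ orthonormal columns satisfies
\[
\Pr_{\Pi\sim\D}\big(\|(\Pi U)^T(\Pi U)-I\|>\eps\big)\le\delta .
\]
The case $d=1$ is the JL property.
\end{definition}

An OSE for dimension $\operatorname{rank}(A)+\operatorname{rank}(B)$ gives Eq.~\eqref{eq:op} at once. One would like to replace the rank by the \emph{stable rank} $\sr(A)=\|A\|_F^2/\|A\|^2$, which ignores a small tail of singular values. After partial results in \cite{MZ11,KVZ14}, this was done for a large class of sketches by Cohen, Nelson and Woodruff \cite{CNW16}, who used the next definition.

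\begin{definition}
A matrix $\Pi$ satisfies \emph{$(k,\eps)$-AMM} for $A,B$ if
\begin{equation}\label{eq:amm}
\|(\Pi A)^T(\Pi B)-A^TB\|\le\eps\sqrt{\big(\|A\|^2+\|A\|_F^2/k\big)\big(\|B\|^2+\|B\|_F^2/k\big)} .
\end{equation}
A distribution satisfies \emph{$(k,\eps,\delta)$-AMM} if, for all fixed $A,B$, this fails with probability at most $\delta$.
\end{definition}

Their main theorem \cite[Theorem 1]{CNW16} says that $(k,\eps,\delta)$-AMM follows from the \emph{OSE moment property}: for some $\ell\ge2$ and all $U$ with $2k$ orthonormal columns,
\begin{equation}\label{eq:moment}
\E\|(\Pi U)^T(\Pi U)-I\|^\ell<\eps^\ell\delta .
\end{equation}
For subgaussian maps this yields $m=O((k+\log(1/\delta))/\eps^2)$ rows, which is optimal \cite{NN14}. Their proof cuts $A$ and $B$ into blocks of $k$ columns and adds up moments over pairs of blocks. Given only the OSE property, it needs a union bound over these pairs, so the failure probability grows with the ranks of $A$ and $B$. They also give a second sufficient condition \cite[Theorem 2]{CNW16}, which asks for embeddings of subspaces of dimension up to $O(k/\eps^2)$ and for separate control of the remaining singular directions.

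The moment property remains the standard route to stable rank bounds; see \cite{CD26} for a recent use. It covers the optimal sparse embedding of Heidary \cite{Hei26}, whose analysis is by moments. But it must be checked anew for each sketch, and other recent embedding theorems are stated as tail bounds, with proofs that use truncation \cite{BM26} or a coupling at a fixed confidence level \cite{Yan26}. The hypothesis is also a real restriction, and it cannot be arranged by discarding a bad event (Remark~\ref{rem:heavy}). This leaves the question of whether every $(\eps,\delta,2k)$-OSE satisfies $(k,\eps,\delta)$-AMM.

\paragraph{Our main contribution:} We show that the answer is yes up to a universal factor in $\delta$, and that this factor cannot be removed. For real $\rho>0$ put
\[
N_\rho(A)=\max\{\|A\|,\ \|A\|_F/\sqrt\rho\},
\]
so that $N_\rho(A)=\|A\|$ when $\sr(A)\le\rho$. Theorem~\ref{thm:main} states that every $(\eps,\delta,2k)$-OSE satisfies
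\begin{equation}\label{eq:main}
\Pr\big(\|(\Pi A)^T(\Pi B)-A^TB\|>\eps N_k(A)N_k(B)\big)\le1444\,\delta
\end{equation}
for all $A,B$. The error here is smaller than that in Eq.~\eqref{eq:amm}, by a factor of up to $2$. Conversely, taking $A=B=U$ shows that $(k,\eps,\delta)$-AMM implies the $(2\eps,\delta,k)$-OSE property. The two properties are therefore equivalent up to constants.

To describe the loss in $\delta$ precisely, fix an integer $k\ge1$ and a real $0<\rho\le k$. Let $\Lambda(k,\rho)$ be the least number such that, for all $\eps,\delta,n$, every $(\eps,\delta,2k)$-OSE achieves error $\eps N_\rho(A)N_\rho(B)$ on all $A,B$ with failure probability at most $\Lambda(k,\rho)\delta$. Write
\begin{equation}\label{eq:psi}
\psi=\psi(k,\rho)=k\ln(k/\rho)-k+\rho .
\end{equation}
Theorems~\ref{thm:tradeoff} and~\ref{thm:lower} give, for a universal constant $C$,
\begin{equation}\label{eq:Lambda}
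\tfrac1{4e}\,e^{-4\psi}\le\Lambda(k,\rho)-1\le Ce^{-\psi/200},
\qquad\text{and}\qquad \tfrac43\le\Lambda(k,k)\le1444 .
\end{equation}
A little slack thus makes the loss negligible. For example, $\Lambda(k,\rho)<1.001$ once $\sqrt k\ge\sqrt\rho+6$. Likewise, for $0\le\gamma\le1$, every $(\eps,\delta,2k)$-OSE satisfies $(k,(1+\gamma)\eps,(1+Ce^{-\Omega(\gamma^2k)})\delta)$-AMM, and this form of the bound is optimal. On the other hand, no constant factor increase in the error or in the embedding dimension removes the loss entirely. We do not determine the numerical value of $\Lambda(k,k)$ or the best constant in the exponent.

The same method gives the following further results.
\begin{enumerate}
\item \textbf{Other norms, and moments:} Stable rank reduces to rank in the Schatten $q$-norm for all $2\le q\le\infty$, and for no $q<2$. For moments of order at least $2$ the reduction loses nothing, so it contains \cite[Theorem 1]{CNW16}. The case $q=2$ removes the moment hypothesis from \cite[Theorem 6.2]{KN14}, at a constant loss in $\delta$.
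\item \textbf{Specific sketches:} The rerandomized subsampled Hadamard transform achieves Eq.~\eqref{eq:op} with the optimal $O(\sr/\eps^2)$ rows, where $\sr=\max\{\sr(A),\sr(B)\}$. Khatri--Rao sketches of any fixed order achieve it with $\tilde O(\sr/\eps^2)$ rows.
\item \textbf{Regression and clustering:} Every OSE gives a regularized spectral approximation at the statistical dimension, and every OSE for dimension $4k$ is a rank-$k$ projection-cost preserving sketch.
\end{enumerate}

Our proof builds, from $A$ and $B$ alone, a random subspace of dimension at most $2k$. Any fixed $\Pi$ that violates AMM fails to embed this subspace with constant probability. Passing from scalar to vector estimates by testing on a random combination is a classical idea of Marcinkiewicz and Zygmund \cite{MZ39}. In sketching, Balabanov, Nouy and Pasco \cite[Appendix C]{BNP21} use an auxiliary independent embedding to extend an OSE to matrices under the Frobenius norm. Our other ingredients are Horn's theorem \cite{Hor54}, the fourth moment method for the sign of a quadratic form \cite{AGK04,HLNZ08}, and Gordon's inequality \cite{Gor88}. The covariance chosen in Section~\ref{sec:gauss} is suggested by the approximate formula for expected Gaussian projections in \cite{DLLM20}.

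\subsection{Preliminaries and notation}

For a sketch $\Pi$ we write $M=\Pi^T\Pi-I$, so that $(\Pi A)^T(\Pi B)-A^TB=A^TMB$. We use $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{S_q}$ for the Schatten $q$-norm, and $\preceq$ for the positive semidefinite (PSD) order. All projections are orthogonal, and $x_+=\max\{x,0\}$. The letters $k,k',d$ denote positive integers. Note that $N_\rho(A)\le1$ if and only if $S=AA^T$ satisfies $S\preceq I$ and $\tr S\le\rho$.

We use two known theorems.
\begin{itemize}
\item (Horn \cite{Hor54}.) If $\lambda_1,\dots,\lambda_n\in[0,1]$ sum to an integer $k$, then some real $n\times n$ projection of rank $k$ has diagonal $(\lambda_1,\dots,\lambda_n)$.
\item (Gordon \cite{Gor88}.) Let $T$ be a nonempty closed subset of the unit sphere of $\R^n$, and put $w(T)=\E\max_{x\in T}\inprod{g,x}$ for $g\sim\mathcal N(0,I_n)$. If $X$ is a $k\times n$ standard Gaussian matrix, then $\E\min_{x\in T}\|Xx\|\ge\sqrt k-1-w(T)$. This minimum is a $1$-Lipschitz function of $X$, so Gaussian concentration gives
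\begin{equation}\label{eq:gordon}
\Pr(T\cap\ker X\ne\emptyset)\le\exp\big(-\tfrac12(\sqrt k-1-w(T))_+^2\big).
\end{equation}
\end{itemize}

\section{Analysis of matrix multiplication from the tail bound alone}\label{sec:analysis}

We begin by reducing AMM to a statement about one vector, in which the sketch does not appear.

\begin{definition}
A PSD matrix $S\in\R^{n\times n}$ is \emph{$p$-dominated in rank $k$} if there is a random projection $P$ of rank at most $k$ such that $\Pr(z^TPz\ge z^TSz)\ge p$ for every fixed $z\in\R^n$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $p,p'>0$. Suppose $AA^T$ is $p$-dominated in rank $k$ and $BB^T$ is $p'$-dominated in rank $k'$. If $\D$ is an $(\eps,\delta,k+k')$-OSE, then $\Pr_{\Pi\sim\D}(\|A^TMB\|>\eps)\le\delta/(pp')$.
\end{lemma}
\begin{proof}
Draw the two projections $P,Q$ independently of each other and of $\Pi$. Fix $M$ for the moment. Choose a unit vector $v$ with $\|A^TMBv\|=\|A^TMB\|$, and let $z=MBv$. With probability at least $p$,
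\[
\|PMB\|\ge\|Pz\|\ge\|A^Tz\|=\|A^TMB\| .
\]
Now condition on $P$ and apply the same argument to $B^TM^TP$. It gives $\|PMQ\|\ge\|PMB\|$ with conditional probability at least $p'$. Hence $\Pr_{P,Q}(\|PMQ\|\ge\|A^TMB\|)\ge pp'$ for every $M$, and by Fubini's theorem
\begin{equation}\label{eq:fubini}
pp'\cdot\Pr_\Pi(\|A^TMB\|>\eps)\le\E_{P,Q}\Pr_\Pi(\|PMQ\|>\eps).
\end{equation}
For fixed $P,Q$, let the columns of $U$ be an orthonormal basis for the sum of their ranges. Then $U$ has at most $k+k'$ columns and $\|PMQ\|\le\|U^TMU\|$. So the right side of Eq.~\eqref{eq:fubini} is at most $\delta$.
\end{proof}

The next two subsections give two constructions of $P$. The first works even when $\tr S=k$. The second has $p$ close to $1$ when $\tr S$ is somewhat smaller than $k$.

\subsection{Domination via random signs}\label{sec:signs}

\begin{lemma}\label{lem:signs}
Let $0\preceq S\preceq I$ and $\tr S=k$. There is a random projection $P$ of rank $k$ with $\E P=S$ such that, for every symmetric matrix $W$,
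\begin{equation}\label{eq:signs}
\Pr\big(\tr(PW)\ge\tr(SW)\big)\ge1/38 .
\end{equation}
If only $\tr S\le k$, there is a random projection $P$ of rank at most $k$ with $\E P\succeq S$ that satisfies Eq.~\eqref{eq:signs} for every PSD $W$. In particular, $S$ is $(1/38)$-dominated in rank $k$.
\end{lemma}
\begin{proof}
Work in an eigenbasis of $S$. Horn's theorem gives a rank-$k$ projection $P_0$ with the same diagonal as $S$. Let $P=DP_0D$, where $D$ is diagonal with independent uniform signs $\sigma_1,\dots,\sigma_n$. Then $P$ is a rank-$k$ projection, $\E P=S$, and
\[
\tr(PW)-\tr(SW)=2\sum_{i<j}(P_0)_{ij}W_{ij}\,\sigma_i\sigma_j .
\]
A sum of this form is nonnegative with probability at least $1/38$, by Lemma~\ref{lem:chaos} in the appendix.

Now suppose $\tr S\le k$. If $k\ge n$, take $P=I$. Otherwise raise the eigenvalues of $S$ to obtain $S\preceq S'\preceq I$ with $\tr S'=k$, and use the projection for $S'$. This suffices because $\tr(S'W)\ge\tr(SW)$ for PSD $W$. The last claim is the case $W=zz^T$.
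\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\D$ be any $(\eps,\delta,k+k')$-OSE. Then for all $A,B$ with $n$ rows,
\[
\Pr_{\Pi\sim\D}\big(\|(\Pi A)^T(\Pi B)-A^TB\|>\eps N_k(A)N_{k'}(B)\big)\le1444\,\delta .
\]
In particular, every $(\eps,\delta,2k)$-OSE satisfies $(k,\eps,1444\delta)$-AMM. Also, every OSE for dimension $\lceil\sr(A)\rceil+\lceil\sr(B)\rceil$ satisfies Eq.~\eqref{eq:op} except with probability $1444\delta$.
\end{theorem}
\begin{proof}
We may assume that $A,B$ are nonzero, and scale them so that $N_k(A)=N_{k'}(B)=1$. By Lemma~\ref{lem:signs}, the hypotheses of Lemma~\ref{lem:transfer} hold with $p=p'=1/38$. Finally, $38^2=1444$.
\end{proof}

So far we have used Lemma~\ref{lem:signs} only for $W$ of rank one. General $W$ gives other norms, and the bound $\E P\succeq S$ gives moments.

\begin{theorem}\label{thm:schatten}
Let $2\le q\le\infty$, let $M$ be any random $n\times n$ matrix, and suppose $N_k(A)\le1$ and $N_{k'}(B)\le1$. Then for every $\eps>0$ and every convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$,
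\begin{align}
\Pr(\|A^TMB\|_{S_q}>\eps)&\le1444\,\sup_{P,Q}\Pr(\|PMQ\|_{S_q}>\eps),\label{eq:schatten-tail}\\
\E\Phi(\|A^TMB\|_{S_q}^2)&\le\sup_{P,Q}\E\Phi(\|PMQ\|_{S_q}^2),\label{eq:schatten-moment}
\end{align}
where the suprema are over fixed projections of ranks at most $k$ and $k'$ respectively.
\end{theorem}
\begin{proof}
Let $S=AA^T$, and let $P,Q$ be the independent random projections that Lemma~\ref{lem:signs} provides for $S$ and $BB^T$. Fix a matrix $X$ with $n$ rows. Since $q/2\ge1$, there is a PSD matrix $Y$, of norm at most one in the dual of $S_{q/2}$, with
\[
\|A^TX\|_{S_q}^2=\|X^TSX\|_{S_{q/2}}=\tr(X^TSXY).
\]
For the same $Y$ we have $\|PX\|_{S_q}^2\ge\tr(X^TPXY)$. Lemma~\ref{lem:signs} with $W=XYX^T$ therefore gives
\[
\Pr(\|PX\|_{S_q}\ge\|A^TX\|_{S_q})\ge1/38,\qquad \E\|PX\|_{S_q}^2\ge\|A^TX\|_{S_q}^2 .
\]
For fixed $M$, apply this with $X=MB$. Then condition on $P$ and apply it to $Q$ and $B$ with $X=M^TP$. We obtain
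\[
\Pr_{P,Q}(\|PMQ\|_{S_q}\ge\|A^TMB\|_{S_q})\ge1/1444,\qquad \E_{P,Q}\|PMQ\|_{S_q}^2\ge\|A^TMB\|_{S_q}^2 .
\]
Averaging the first bound over $M$ gives Eq.~\eqref{eq:schatten-tail}. Applying Jensen's inequality to the second and then averaging gives Eq.~\eqref{eq:schatten-moment}.
\end{proof}

Take $q=\infty$ and $\Phi(x)=x^{\ell/2}$. Then Eq.~\eqref{eq:schatten-moment} and Markov's inequality show that, under the moment property \eqref{eq:moment}, Eq.~\eqref{eq:main} holds with $\delta$ in place of $1444\delta$. This recovers \cite[Theorem 1]{CNW16} with a smaller error. The case $q=2$ gives the following.

\begin{corollary}\label{cor:jl}
Let $\D$ be any $(\eps,\delta,1)$-OSE. Then for all $A,B$,
\[
\Pr(\|A^TMB\|_F>\eps\|A\|_F\|B\|_F)\le2888\,\delta,\qquad
\Pr\big(\big|\|\Pi A\|_F^2-\|A\|_F^2\big|>\eps\|A\|_F^2\big)\le38\,\delta .
\]
\end{corollary}
\begin{proof}
For unit vectors $x,y$ we have $4x^TMy=(x+y)^TM(x+y)-(x-y)^TM(x-y)$ and $\|x+y\|^2+\|x-y\|^2=4$. Hence $\Pr(|x^TMy|>\eps)\le2\delta$. Since $N_1(A)=\|A\|_F$, the first claim is Eq.~\eqref{eq:schatten-tail} with $q=2$ and $k=k'=1$.

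For the second, scale so that $S=AA^T$ has trace one, and let $P=xx^T$ be given by Lemma~\ref{lem:signs}. For fixed $M$, Eq.~\eqref{eq:signs} with $W=M$ or $W=-M$ shows that $|x^TMx|\ge|\tr(SM)|$ with probability at least $1/38$. As $\tr(SM)=\|\Pi A\|_F^2-\|A\|_F^2$, averaging over $\Pi$ finishes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:schatten} fails for $1\le q<2$, even if constant factors are allowed in the error. Let $M=W/n$, where $W$ is a symmetric random sign matrix, and let $A=B=I/\sqrt n$ and $k=k'=1$. Then $\E\|PMQ\|_{S_q}^2\le2/n^2$ for all rank-one projections $P,Q$. But $n^2=\|W\|_F^2\le\|W\|_{S_q}^q\|W\|^{2-q}$, and $\|W\|=O(\sqrt n)$ with high probability. On that event $\|A^TMB\|_{S_q}=\Omega(n^{1/q-1/2}/n)$, which is of larger order than $1/n$.
\end{remark}

\begin{remark}\label{rem:heavy}
Theorem~\ref{thm:main} does not follow from \cite{CNW16} by discarding a bad event. Let $\Pi$ be diagonal with $M=Le_ie_i^T$, where $i$ is uniform in $\{1,\dots,n\}$ and $L=\eps\delta n/d$. Then $\E\|U^TMU\|\le Ld/n=\eps\delta$, so this is an $(\eps,\delta,d)$-OSE. After conditioning on any event, some index $j$ is still chosen with probability at least $1/n$. Thus $\E|e_j^TMe_j|^2\ge L^2/n$, which is unbounded as $n\to\infty$.
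\end{remark}

\subsection{Domination via Gaussian subspaces}\label{sec:gauss}

\begin{lemma}\label{lem:gauss}
Let $0\preceq S\prec I$ and $\Sigma=S(I-S)^{-1}$. Let $P$ be the projection onto the range of $\Sigma^{1/2}G$, where $G$ is an $n\times k$ standard Gaussian matrix. Then for every $z$,
\[
\Pr(z^TPz<z^TSz)\le\min\Big\{\exp\big(-\tfrac12(\sqrt k-\sqrt{\tr S}-2)_+^2\big),\ \big(e\tr\Sigma/k\big)^{k/2}\Big\}.
\]
\end{lemma}
\begin{proof}
By restricting to the range of $S$ we may assume $S\succ0$. We may also assume $z\ne0$ and $n>k$, since otherwise the event has probability zero. Note that $S=\Sigma(I+\Sigma)^{-1}$. Put
\[
\theta=z^TSz,\qquad K=\Sigma-\theta^{-1}\Sigma^{1/2}zz^T\Sigma^{1/2}.
\]
If $z^TPz<\theta$, then $\inprod{z,\xi}^2<\theta\|\xi\|^2$ for every nonzero $\xi$ in the range of $P$. Since $G$ almost surely has full column rank, this means that $G^TKG\succ0$.

We next locate the eigenvalues of $K$. The vector $x=\Sigma^{1/2}(I+\Sigma)^{-1}z$ satisfies $z^T\Sigma^{1/2}x=\theta$, and so
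\[
Kx=\Sigma x-\Sigma^{1/2}z=\Sigma x-(I+\Sigma)x=-x .
\]
Let $s_1\ge\dots\ge s_n>0$ be the eigenvalues of $\Sigma$. By interlacing, the $n-1$ largest eigenvalues $b_1,\dots,b_{n-1}$ of $K$ satisfy $0<s_{j+1}\le b_j\le s_j$. The remaining eigenvalue must then be $-1$. In particular,
\begin{equation}\label{eq:bsum}
\sum_jb_j\le\tr\Sigma,\qquad\sum_j\frac{b_j}{1+b_j}\le\tr S .
\end{equation}
Let $\Delta=\operatorname{diag}(b_1,\dots,b_{n-1})$. By rotational invariance, $G^TKG$ is distributed as $W-hh^T$ with $W=G_1^T\Delta G_1$, where $h\in\R^k$ and $G_1\in\R^{(n-1)\times k}$ are independent standard Gaussians. Almost surely $W\succ0$, and then $W\succ hh^T$ is equivalent to $h^TW^{-1}h<1$. We bound the probability of this last event in two ways.

For the first bound, let $y=\Delta G_1W^{-1}h$. Then $G_1^Ty=h$, and on the event in question $y^T\Delta^{-1}y=h^TW^{-1}h<1$. So $(1,-y)$ lies in the kernel of the $k\times n$ standard Gaussian matrix $[\,h\ \ G_1^T\,]$, and after normalization it lies in
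\[
T=\{(x_0,x)\in\R\times\R^{n-1}:\ x_0^2+\|x\|^2=1,\ x^T\Delta^{-1}x\le x_0^2\}.
\]
Every point of $T$ has $|x_0|\le1$ and $x^T(I+\Delta^{-1})x\le1$. By Cauchy--Schwarz, Jensen's inequality and Eq.~\eqref{eq:bsum},
\[
w(T)\le\E|g_0|+\E\Big(\sum_j\frac{b_j}{1+b_j}\,g_j^2\Big)^{1/2}\le1+\sqrt{\tr S}.
\]
Now Eq.~\eqref{eq:gordon} gives the first bound.

For the second bound, condition on $G_1$. The event says that $h$ lies in an ellipsoid of volume $\kappa_k\sqrt{\det W}$, where $\kappa_k\le(2\pi e/k)^{k/2}$ is the volume of the unit ball of $\R^k$. The density of $h$ is at most $(2\pi)^{-k/2}$. By Hadamard's inequality and the independence of the columns of $G_1$,
\[
\E\det W\le\prod_{i=1}^k\E W_{ii}\le(\tr\Sigma)^k .
\]
The probability is therefore at most $(e/k)^{k/2}(\E\det W)^{1/2}\le(e\tr\Sigma/k)^{k/2}$.
\end{proof}

This gives the upper bound on $\Lambda(k,\rho)$ for the whole range of $\rho$.

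\begin{theorem}\label{thm:tradeoff}
Let $0<\rho\le k$, let $\psi$ be as in Eq.~\eqref{eq:psi}, and put
\[
p=\max\Big\{\tfrac1{38},\ \ 1-\exp\big(-\tfrac12(\sqrt k-\sqrt\rho-2)_+^2\big),\ \ 1-8e^{-\psi/200}\Big\}.
\]
If $\D$ is any $(\eps,\delta,2k)$-OSE, then for all $A,B$ with $n$ rows,
\[
\Pr_{\Pi\sim\D}\big(\|(\Pi A)^T(\Pi B)-A^TB\|>\eps N_\rho(A)N_\rho(B)\big)\le\delta/p^2 .
\]
Moreover, $p^{-2}\le1+Ce^{-\psi/200}$ for a universal constant $C$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer}, it suffices to show that every $S$ with $0\preceq S\preceq I$ and $\tr S\le\rho$ is $p$-dominated in rank $k$. Lemma~\ref{lem:signs} gives the first term of the maximum. For the other two we may assume $\rho<k$, as they are not positive when $\rho=k$.

We use the following observation twice. Split $S=S_1\oplus S_2$ along eigenspaces, where $S_1$ acts on a space of dimension $j<k$. If $P_2$ shows that $S_2$ is $p$-dominated in rank $k-j$, then $I\oplus P_2$ shows that $S$ is $p$-dominated in rank $k$.

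First let $S_1$ consist of the eigenvalues equal to $1$. Then $j\le\rho$ and $\tr S_2\le\rho-j$, and $\sqrt{k-j}-\sqrt{\rho-j}\ge\sqrt k-\sqrt\rho$. So the first bound of Lemma~\ref{lem:gauss}, applied to $S_2$, gives the second term of the maximum.

For the third term, put $t=k/\rho$ and $x=\sqrt k-\sqrt\rho$. Suppose $t\le36$. From $\ln t\le t-1$ we get
\[
\psi\le(k-\rho)^2/\rho=(\sqrt t+1)^2x^2\le49x^2 .
\]
Since $(x-2)_+^2\ge x^2/2-4$, the failure probability just obtained is at most $e^{2-x^2/4}\le8e^{-\psi/200}$.

Suppose instead that $t>36$, and let $S_1$ consist of the eigenvalues above $1/2$. Then $j\le2\rho$, so $k'=k-j\ge17k/18$. Also $\tr(S_2(I-S_2)^{-1})\le2\rho$. The second bound of Lemma~\ref{lem:gauss} gives failure probability at most
\[
(2e\rho/k')^{k'/2}\le(6/t)^{k'/2}\le t^{-k'/4}\le t^{-k/5}\le e^{-\psi/5}.
\]

It remains to bound $p^{-2}$. Let $\eta=8e^{-\psi/200}$. If $\eta\le1/2$, then $p^{-2}\le(1-\eta)^{-2}\le1+6\eta$. Otherwise $p^{-2}\le1444\le1+2888\eta$.
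\end{proof}

The slack can be placed in the error instead of the dimension. For $t\ge1$ we have $N_{k/t}(A)\le\sqrt t\,N_k(A)$. Hence every $(\eps,\delta,2k)$-OSE satisfies $(k,t\eps,(1+Ce^{-\psi/200})\delta)$-AMM, where $\psi=k(\ln t-1+1/t)$.

We now apply the theorem to two sketches. Below, $\sr=\max\{\sr(A),\sr(B)\}$.

\paragraph{Rerandomized Hadamard transform:} Let $n$ be a power of two and $\Pi=\sqrt{n/m}\,RHD_2HD_1$. Here $H$ is the orthogonal Walsh--Hadamard matrix, $D_1,D_2$ are independent diagonal matrices of random signs, and $R$ samples $m$ coordinates uniformly without replacement. Yang \cite[Theorem 1]{Yan26} proves that this is an $(\eps,0.01,d)$-OSE for $0<\eps<1$ and $m=\min\{n,\lceil C'd/\eps^2\rceil\}$, with $C'$ universal. Apply Theorem~\ref{thm:tradeoff} with $\rho=\sr$ and $k=\lceil(\sqrt{\sr}+6)^2\rceil=O(\sr)$, so that $p^{-2}\le(1-e^{-8})^{-2}<1.001$. Then Eq.~\eqref{eq:op} holds with probability at least $0.989$ for $m=O(\sr/\eps^2)$. The sketch costs $O(n\log n)$ time per column.

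\paragraph{Khatri--Rao sketches:} Let the rows of $\sqrt m\,\Pi$ be independent, each a Kronecker product of $b$ independent isotropic vectors of constant subgaussian norm. Beretta and Musco \cite{BM26} prove that this is an $(\eps,\delta,d)$-OSE for $m\ge2^{O(b)}d\eps^{-2}\log^{b+1}(d/(\eps\delta))$. By Theorem~\ref{thm:main}, the same bound with $d=O(\sr)$ gives Eq.~\eqref{eq:op} with probability $1-O(\delta)$.

\section{Applications}\label{sec:applications}

The guarantees in this section were known for sketches satisfying AMM or the moment property \cite{CEM15,CNW16,ACW17,AKK20}. What is new is that they hold for every OSE.

\subsection{Ridge regression}

For $\lambda>0$, the \emph{statistical dimension} of $A$ is $s_\lambda(A)=\tr\big(A^TA(A^TA+\lambda I)^{-1}\big)$. It is the natural size parameter for sketched ridge regression \cite{ACW17}.

\begin{corollary}\label{cor:ridge}
Let $\D$ be any $(\eps,\delta,2k)$-OSE, and suppose $s_\lambda(A)\le k$. With probability at least $1-1444\delta$,
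\[
(1-\eps)(A^TA+\lambda I)\preceq(\Pi A)^T(\Pi A)+\lambda I\preceq(1+\eps)(A^TA+\lambda I).
\]
\end{corollary}
\begin{proof}
The matrix $\tilde A=A(A^TA+\lambda I)^{-1/2}$ has $\|\tilde A\|\le1$ and $\|\tilde A\|_F^2=s_\lambda(A)\le k$. The conclusion is equivalent to $\|\tilde A^TM\tilde A\|\le\eps$, so Theorem~\ref{thm:main} applies.
\end{proof}

In \cite{AKK20}, a regularized guarantee of this kind is taken as the definition of an OSE. Corollary~\ref{cor:ridge} shows that their definition and the usual one agree up to constants.

\subsection{Generalized regression}

Let $A$ have rank at most $k$, let $P_A$ project onto its column space, and let $\tilde X$ be the least squares solution of $\Pi AX\approx\Pi B$. Theorem 3 of \cite{CNW16} is a deterministic statement with two hypotheses. The first is that $\Pi$ has distortion at most $1/2$ on the column space of $A$. The second is that it satisfies $(k,\sqrt{\eps/8})$-AMM for an orthonormal basis of that space and $B-P_AB$. The conclusion is
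\[
\|A\tilde X-B\|^2\le(1+\eps)\|P_AB-B\|^2+(\eps/k)\|P_AB-B\|_F^2 .
\]
By Theorem~\ref{thm:main}, for $\eps\le1$ every $(\sqrt{\eps/8},\delta,2k)$-OSE meets both hypotheses with probability at least $1-1445\delta$.

\subsection{Low-rank approximation and $k$-means clustering}

If the data points are the columns of $A$, both problems minimize $\|A(I-R)\|_F^2$ over a family of projections $R$ of rank at most $k$. It is therefore enough for a sketch to preserve all these costs. The next proof follows the approach of \cite{CEM15}, treating the top singular space and the tail separately.

\begin{corollary}
Let $\D$ be any $(\eps,\delta,4k)$-OSE, and fix $A$. With probability at least $1-1482\delta$, every projection $R$ of rank at most $k$ satisfies
\[
\big|\|\Pi A(I-R)\|_F^2-\|A(I-R)\|_F^2\big|\le5\eps\|A(I-R)\|_F^2 .
\]
\end{corollary}
\begin{proof}
If $A$ has rank at most $k$, this follows from the OSE property. Otherwise let $Z$ project onto the top $k$ right singular vectors, and put $\tau=\|A(I-Z)\|_F^2>0$ and $\lambda=\tau/k$. Then $s_\lambda(A)\le k+\tau/\lambda=2k$. Write $E=A^TMA$. By Corollaries~\ref{cor:ridge} and~\ref{cor:jl}, with probability at least $1-(1444+38)\delta$,
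\[
\pm E\preceq\eps(A^TA+\lambda I)\qquad\text{and}\qquad|\tr((I-Z)E)|\le\eps\tau .
\]
Given $R$, let $J$ project onto the sum of the ranges of $R$ and $Z$. Then $J-R\preceq I-R$ and $J-Z\preceq I-Z$ are projections of rank at most $k$, and $I-R=(I-Z)+(J-R)-(J-Z)$. Hence
\[
|\tr((I-R)E)|\le\eps\tau+\eps\big(\|A(I-R)\|_F^2+k\lambda\big)+\eps(\tau+k\lambda).
\]
The left side is the quantity to be bounded, and $k\lambda=\tau\le\|A(I-R)\|_F^2$.
\end{proof}

\section{Optimality of the reduction}\label{sec:lower}

The error in Theorem~\ref{thm:main} cannot be lowered, as $\Pi=\sqrt{1+\eps}\,I$ shows. Here we treat the failure probability and the dimension. The sketches we construct are square, which is allowed because the reduction places no condition on $m$. Parts (1) and (2) below rule out even the weaker guarantee of Eq.~\eqref{eq:amm}.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $0<\delta\le3/4$.
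\begin{enumerate}
\item[(1)] Let $0<\rho\le k$, $t=k/\rho$ and $f=\frac14\exp(-2\psi-\sqrt{8\psi})$. For all sufficiently small $\eps>0$, there are an $(\eps,\delta,2k)$-OSE and matrices $A,B$ for which $(k,t\eps)$-AMM fails with probability $\delta/(1-f)$.
\item[(2)] For every $\eps>0$, $t\ge1$ and $d\ge1$, some $(\eps,\delta,d)$-OSE does not satisfy $(k,t\eps,\delta)$-AMM.
\item[(3)] If $k\ge2$ and $0<\eps\le1/2$, there are an $(\eps,\delta,2k-1)$-OSE and matrices $A,B$, each with $k$ orthonormal columns, for which Eq.~\eqref{eq:op} fails with probability one.
\end{enumerate}
\end{theorem}

Part (1) gives the lower bounds in Eq.~\eqref{eq:Lambda}. Indeed, the error allowed by $(k,t\eps)$-AMM is at least $\eps N_\rho(A)N_\rho(B)$. Moreover $f\ge e^{-4\psi}/(4e)$, because $\sqrt{8\psi}\le2\psi+1$, and $f=1/4$ when $\rho=k$.

\begin{proof}
(1) Work in $\R^n\oplus\R^n$, and let $A$ and $B$ be the inclusions of the two summands. Let $g,g'$ be independent standard Gaussian vectors in the first and second summand. Put $u=g/\|g\|$, $v=g'/\|g'\|$, and
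\begin{equation}\label{eq:M0}
M_0=L(uv^T+vu^T),\qquad L=\eps(t+1+n/\rho).
\end{equation}
We will choose $n$ in terms of $k$ and $\rho$ only. For small $\eps$ we then have $L\le1$, so $I+M_0\succeq0$. Let $\Pi=(I+M_0)^{1/2}$ with probability $\delta/(1-f)\le1$, and let $\Pi=I$ otherwise. In the first case
\[
\|A^TMB\|=L>t\eps(1+n/k),
\]
so $(k,t\eps)$-AMM fails. To show that $\Pi$ is an $(\eps,\delta,2k)$-OSE, it suffices to prove that
\begin{equation}\label{eq:hidden}
\Pr(\|U^TM_0U\|\le\eps)\ge f
\end{equation}
for every $U$ with $2k$ orthonormal columns.

Let $x=U^Tg$, $y=U^Tg'$, $X=x+y$ and $Y=x-y$. Since $xy^T+yx^T=\frac12(XX^T-YY^T)$,
\begin{equation}\label{eq:XY}
\|U^TM_0U\|\le\frac{L}{2\|g\|\|g'\|}\max\{\|X\|^2,\|Y\|^2\}.
\end{equation}
The vectors $g\pm g'$ are standard Gaussian in $\R^{2n}$, so $X$ and $Y$ are each standard Gaussian in $\R^{2k}$. Their cross-covariance $\E xx^T-\E yy^T$ is symmetric. In its eigenbasis, the pairs $(X_i,Y_i)$ are independent, with some correlations $r_i$. Changing the sign of $Y_i$ does not change $\|Y\|$, so we may assume $r_i\ge0$. We can then write
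\[
X_i=\sqrt{r_i}\,\xi_i+\sqrt{1-r_i}\,\xi_i',\qquad Y_i=\sqrt{r_i}\,\xi_i+\sqrt{1-r_i}\,\xi_i''
\]
with independent standard Gaussians $\xi_i,\xi_i',\xi_i''$. Given $\xi$, the vectors $X,Y$ are independent and identically distributed. Jensen's inequality now gives, for every $s>0$,
\begin{equation}\label{eq:corr}
\Pr(\|X\|^2\le2s,\ \|Y\|^2\le2s)\ge\Pr(\chi^2_{2k}\le2s)^2 .
\end{equation}
(This is a simple case of the Gaussian correlation inequality.)

By Lemma~\ref{lem:chisq} in the appendix, $\Pr(\chi^2_{2k}\le2\rho)^2>f$. So we can fix $0<s<\rho$ and $\eta>0$ with $\Pr(\chi^2_{2k}\le2s)^2\ge f+\eta$. As $n\to\infty$, the ratio $(t+1+n/\rho)/(\|g\|\|g'\|)$ tends to $1/\rho$ in probability. Choose $n\ge k$ so that it exceeds $1/s$ with probability at most $\eta$. This choice does not depend on $U$ or $\eps$, and Eqs.~\eqref{eq:XY} and~\eqref{eq:corr} give Eq.~\eqref{eq:hidden}.

(2) Take $n>d$ and $A=B=I_n$. Let $M_0=Lvv^T$, where $v$ is a uniform unit vector and $L=t\eps(2+n/k)$. For $U$ with $d$ orthonormal columns, $\|U^TM_0U\|=L\|U^Tv\|^2$ is at most $\eps$ with a probability $f'\in(0,1)$ that does not depend on $U$. Let $\Pi=(I+M_0)^{1/2}$ with probability $\min\{1,\delta/(1-f')\}>\delta$, and let $\Pi=I$ otherwise. This is an $(\eps,\delta,d)$-OSE, and $(k,t\eps)$-AMM fails whenever $\Pi\ne I$.

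(3) Use $A,B,u,v$ as in part (1), now with $n=k$. Let $\Pi=(I+L(uv^T+vu^T))^{1/2}$ with $L=\eps/(1-s^2/2)$, where $s\in(0,1)$ is chosen below. Then $\eps<L\le1$, and $\|A^TMB\|=L$ always. Let $U$ span the hyperplane of $\R^{2k}$ orthogonal to a unit vector $w$. The matrix $M/L$ is the difference of the projections onto $(u+v)/\sqrt2$ and $(u-v)/\sqrt2$. Therefore
\[
\|U^TMU\|\le L\max_{\pm}\big(1-\inprod{w,u\pm v}^2/2\big),
\]
which exceeds $\eps$ only if $|\inprod{w,u\pm v}|<s$ for one of the signs. One of the two components of $w$ has norm at least $1/\sqrt2$, say the first. Condition on $v$. For $k\ge2$, a coordinate of $u$ has a uniformly continuous distribution function. So the probability of this event tends to $0$ as $s\to0$, uniformly in $w$ and $v$. Choose $s$ so that it is at most $\delta$.
\end{proof}

\appendix
\section*{Appendix}

\section{Two probability estimates}

Both estimates are standard in nature. We include proofs to fix the constants.

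\subsection{Quadratic forms in random signs}

\begin{lemma}\label{lem:chaos}
Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, and let $X=\sum_{i<j}K_{ij}\sigma_i\sigma_j$ with real coefficients. Then $\Pr(X\ge0)\ge1/38$.
\end{lemma}
\begin{proof}
We may assume $X$ is not identically zero, and scale so that $\E X^2=\sum_{i<j}K_{ij}^2=1$. Extend $K$ to a symmetric matrix with zero diagonal, so that $\|K\|_F^2=2$.

A term in the expansion of $\E X^4$ is nonzero only if its four edges $\{i,j\}$ form two equal pairs or a $4$-cycle. The paired terms contribute at most $3$. Let $c$ be the sum, over all $4$-cycles of the complete graph, of the product of the four edge weights. The cycles contribute $24c$. In the expansion of $\tr K^4$ over closed walks, each $4$-cycle appears $8$ times, and every other walk has nonnegative weight. Hence $8c\le\tr K^4\le\|K\|_F^4=4$, and so $\E X^4\le15$.

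By H\"older's inequality, $1=\E X^2\le(\E|X|)^{2/3}(\E X^4)^{1/3}$, which gives $\E|X|\ge15^{-1/2}$. Since $\E X=0$, a second use of H\"older's inequality gives
\[
\tfrac12\,15^{-1/2}\le\tfrac12\E|X|=\E X_+\le15^{1/4}\,\Pr(X>0)^{3/4}.
\]
Thus $\Pr(X>0)\ge2^{-4/3}/15>1/38$.
\end{proof}

\subsection{The lower tail of the chi-square distribution}

\begin{lemma}\label{lem:chisq}
For $0<\rho\le k$ we have $\Pr(\chi^2_{2k}\le2\rho)>\frac12\exp(-\psi-\sqrt{2\psi})$.
\end{lemma}
\begin{proof}
Let $X=\chi^2_{2k}/2$. It has density proportional to $x^{k-1}e^{-x}$, and its mean and variance are both $k$. Put $a=1-\rho/k$. Rescaling the variable of integration by $k/\rho$ gives
\[
\Pr(X\le\rho)=e^{-\psi}\,\E\big[e^{-a(k-X)}\mathbf 1_{\{X\le k\}}\big].
\]
The median of a gamma distribution is strictly less than its mean \cite{CR86}, so $\Pr(X\le k)>1/2$. Also $\E(k-X)_+=\frac12\E|X-k|\le\sqrt k/2$. Hence $\E[k-X\mid X\le k]\le\sqrt k$, and Jensen's inequality gives $\Pr(X\le\rho)>\frac12e^{-\psi-a\sqrt k}$. Finally $\psi=k(-\ln(1-a)-a)\ge ka^2/2$, so $a\sqrt k\le\sqrt{2\psi}$.
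\end{proof}

\end{document}
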